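\documentclass[prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ini}{{\rm in}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}~}

\begin{document}
\title{How Nature Leaves a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The osculating eccentricity $e$ of a compact binary grows late in the inspiral, an effect known from numerical integration and from low orders of multiple scale analysis. We prove it for exact solutions, in every radiation-reaction gauge and for any initial eccentricity below unity at sufficiently wide separation. We show that the known threshold, where Peters' eccentricity is of order $\eta v^5$, does not mark the start of monotonic growth. There $e$ dips to order $\eta^2v^{10}$, with a sharp bound that we compute, and it becomes monotonic only at a second, smaller separation that we give in closed form. Both laws survive local post-Newtonian corrections of any finite order. For the leading-order equations in harmonic gauge, explicit error bounds extend the growth to the last stable orbit for every mass ratio. Finally, we prove that the post-adiabatic series of the circular inspiral diverges at every separation in the standard gauges, and we find its large-order behavior.
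\end{abstract}
\maketitle

\head{Introduction.}The eccentricity of a merging binary carries information about how the binary formed. To use it, one must know how it evolves between formation and detection. The standard answer is that of Peters~\cite{Peters}, who averaged the gravitational wave fluxes over an orbit and found that the eccentricity always decays.

One can instead keep the radiation-reaction force unaveraged and follow the \emph{osculating} eccentricity $e$, that of the Kepler ellipse tangent to the motion. Loutrel, Liebersbach, Yunes and Cornish~\cite{L1,L2} found that $e$ eventually grows. They located the onset where Peters' eccentricity falls to
\be
Q=\frac{64}{5}\,\eta\left(\frac Mp\right)^{5/2},
\ee
with $M$ the total mass, $\eta\le1/4$ the symmetric mass ratio, $p$ the semi-latus rectum and $G=c=1$. Will~\cite{Will} explained that the Runge-Lenz vector then rotates with the orbit, which continues to circularize. Recent work treats general gauges at first post-adiabatic order~\cite{Fum,Chandra} and carries regular averaging to second order~\cite{Lynch}. These descriptions are truncated expansions, tested numerically.

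A truncated expansion leaves a remainder that can exceed the decaying part of the eccentricity, and this small part decides when $e$ stops oscillating. We therefore expand about an \emph{exact} solution and control the deviation from it with a relative error. This yields the onset of monotonic growth, Eq.~\eqref{p12}, the minimum of $e$, Eq.~\eqref{dip}, and a bound valid down to $p=6M$, Eq.~\eqref{explicit}. We then show, in Eq.~\eqref{large}, that the post-adiabatic series does not converge to this solution.

\head{Exact Orbital Equations.}In the two-parameter gauge of Iyer and Will~\cite{IW}, the Newtonian force and the leading radiation-reaction force give
\be\label{eom}
\vec a=-\frac{M}{r^2}\vec n+\frac85\eta\frac{M^2}{r^3}\left(A\dot r\,\vec n-B\vec v\right),
\ee
\[
A=3(1+\beta)v^2+\left(\tfrac{23}{3}+2\alpha-3\beta\right)\frac Mr-5\beta\dot r^2,\qquad
B=(2+\alpha)v^2+(2-\alpha)\frac Mr-3(1+\alpha)\dot r^2 .
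\]
The harmonic, Sch\"afer and Burke-Thorne gauges have $(\alpha,\beta)=(-1,0)$, $(5/3,3)$ and $(4,5)$. Let $\phi$ be the orbital phase, $h=r^2\dot\phi$ and $p=h^2/M$, and define
\[
u=1+x=p/r,\qquad w=\dot r\,(p/M)^{1/2},\qquad z=x+iw,\qquad \tau=\ln(M/p).
\]
Then $|z|=e$, $\arg z$ is the true anomaly, and $v^2=(M/p)(u^2+w^2)$. With primes denoting $d/d\phi$, the radial and azimuthal components of Eq.~\eqref{eom} are exactly
\be\label{sys}
z'=iz+QF(z),\qquad \tau'=Qg(z),\qquad Q'=\tfrac52Q^2g(z),
\ee
where $F=-ug+iwk$ and
\begin{align*}
g&=\tfrac14u\left[(2+\alpha)u^2+(2-\alpha)u-(1+2\alpha)w^2\right],\\
k&=\tfrac18u\left[(3\beta-2\alpha-1)u^2+\left(\tfrac{11}{3}+4\alpha-3\beta\right)u+(5+4\alpha-2\beta)w^2\right].
\end{align*}
Near the origin,
\be\label{lin}
g=1+\cO(|z|),\qquad F=-1+Lz+\cO(|z|^2),\qquad Lz=-\tfrac{19}{12}z-\tfrac{\kappa}{2}\bar z,\qquad \kappa=\tfrac{23}{6}+\tfrac{\alpha}{2}.
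\ee
Averaging over the circle $|z|=e$ gives $\langle xug\rangle=(\frac74+\frac\alpha8)e^2+(\frac78+\frac{5\alpha}{32})e^4$ and $\langle w^2k\rangle=(\frac16+\frac\alpha8)e^2+(\frac{47}{192}+\frac{5\alpha}{32})e^4$. Since ${\rm Im}(\bar zF)$ is odd in $w$, we recover Peters' gauge-independent coefficients,
\be\label{avg}
\langle g\rangle=1+\tfrac78e^2,\qquad \langle\bar zF\rangle=-\tfrac{19}{12}e^2\left(1+\tfrac{121}{304}e^2\right).
\ee

We measure remainders by $\epsilon=Q$. The separate symbol will let us reuse the arguments with $\epsilon=M/p$ when post-Newtonian (PN) corrections are added. We fix $e_0<1$, consider initial data with $e_\ini\le e_0$, and follow the motion until $\epsilon$ reaches a sufficiently small constant $\epsilon_0$. Both $\epsilon_0$ and the constants implied by $\cO$ may depend on the gauge and on $e_0$, but not on $\eta$ or on the initial data.

\head{The Circular Inspiral.}A curve $z(\tau)$ is invariant under Eq.~\eqref{sys} if $Qg\,dz/d\tau=iz+QF$. Inserting $z=\sum_{n\ge1}z_nQ^n$ expresses each $iz_n$ through lower coefficients. There is thus a unique formal solution, the \emph{post-adiabatic series}
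\be\label{series}
z=-iQ-\left(\tfrac{13}{6}-\tfrac\alpha4\right)Q^2+\dots
\ee
Let $z_a$ be its truncation at order $Q^m$, with $m\ge3$, and put $\Phi(z)=F(z)-g(z)\,dz_a/d\tau$. The difference $d=z-z_a=d_1+id_2$ obeys
\[
d'=id+Q(L+\Delta)d+R,\qquad R=iz_a+Q\Phi(z_a)=\cO(Q^{m+1}).
\]
Here $L+\Delta$ is the Jacobian of $\Phi$ averaged along the segment from $z_a$ to $z$, so $\|\Delta\|=\cO(|d|+\epsilon)$.

The map $L$ need not contract $|d|$, so we use the norm $N^2=|d|^2+\kappa Qd_1d_2$, with inner product $(\cdot,\cdot)$. Differentiation gives
\be\label{Nexact}
(N^2)'=-\tfrac{19}{6}QN^2+\tfrac52\kappa gQ^2d_1d_2+2\,(d,\,Q\Delta d+R).
\ee
Dividing by $2N\tau'=2NQg$, we find for small $N$ and $\epsilon$ that
\be\label{Nineq}
\frac{dN}{d\tau}\le\left(-\tfrac{19}{12}+c_1N+c_2\epsilon\right)N+c_3Q^m ,
\ee
with constants $c_i$. The bracket is negative, so a solution that starts with $d=0$ keeps $N\le c_3Q^m$.

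Take $m=3$, start such solutions at a sequence of values $p\to\infty$, and choose a subsequence that converges at $\epsilon=\epsilon_0$. By continuous dependence on the data, the limit is an exact solution $z_*(p)$, defined for all $\epsilon\le\epsilon_0$, with $z_*-z_a=\cO(Q^3)$. The equation for $d$ then gives $d(z_*-z_a)/d\tau=\cO(Q^2)$, and hence
\be\label{star}
z_*=-iQ\,[1+\cO(\epsilon)],\qquad \frac{dz_*}{d\tau}=\tfrac52z_*\,[1+\cO(\epsilon)].
\ee
We call $z_*$ the circular inspiral. \emph{Its eccentricity $e_*=|z_*|$ tends to zero in the infinite past and is strictly increasing.}

\head{Decay of the Free Eccentricity.}For any other solution, write $z=z_*(p)+\delta$. We call $|\delta|$ the free eccentricity. Because $z_*$ is exact, the equation for $\delta$ has no source:
\begin{align}
\delta'&=i\delta+Q[F(z)-F(z_*)]-Q[g(z)-g(z_*)]\frac{dz_*}{d\tau}\nonumber\\
&=i\delta+QH(\delta)+\cO(Q\epsilon|\delta|),\label{delta}
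\end{align}
where $H(\delta)=F(\delta)+1$. This holds uniformly for $|z|\le(1+e_0)/2$.

We now apply one step of the usual near-identity transformation~\cite{SVM}. Write the polynomials as $H=\sum H_{jl}\delta^j\bar\delta^l$ and $g(\delta)=\sum g_{jl}\delta^j\bar\delta^l$, and set
\[
\xi=\delta+iQ\sum_{j-l\ne1}\frac{H_{jl}\,\delta^j\bar\delta^l}{j-l-1},\qquad
q=Q+\frac{5i}{2}Q^2\sum_{j\ne l}\frac{g_{jl}\,\delta^j\bar\delta^l}{j-l}.
\]
The variable $q$ is real, with $q=Q[1+\cO(Q)]$. Since $H(0)=0$, also $\xi=\delta[1+\cO(Q)]$. The derivatives of the sums cancel all terms except the averages~\eqref{avg}, leaving
\[
(\ln|\xi|)'=-\tfrac{19}{12}q\left[1+\tfrac{121}{304}|\xi|^2+\cO(\epsilon)\right],\qquad
q'=\tfrac52q^2\left[1+\tfrac78|\xi|^2+\cO(\epsilon)\right].
\]
Thus $|\xi|$ decreases, so $|z|\le e_0+\cO(\epsilon_0)$ stays in the allowed disk. Also $q'\ge2q^2$, so $\epsilon$ does reach $\epsilon_0$.

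Peters' function
\[
\Lambda(s)=s\left(1+\tfrac{121}{304}s^2\right)^{145/242}
\]
satisfies $d\ln\Lambda/d\ln s=(1+\frac78s^2)/(1+\frac{121}{304}s^2)$. Therefore $[\ln\Lambda(|\xi|)+\frac{19}{30}\ln q]'=\cO(q\epsilon)$. The integral of the right side is $\cO(\int\epsilon\,dq/q)=\cO(\epsilon)$, because $\epsilon$ scales as a positive power of $q$. We conclude that \emph{every solution obeys}
\be\label{law}
\Lambda(|\delta|)=\Lambda_\ini\left(\frac{p}{p_\ini}\right)^{19/12}[1+\cO(\epsilon)],\qquad \Lambda_\ini=\Lambda\big(|z_\ini-z_*(p_\ini)|\big).
\ee
The error is relative. It stays controlled for an arbitrarily long inspiral, even when $|\delta|$ is far below any given power of $Q$.

Sending $p_\ini\to\infty$ in Eq.~\eqref{law} shows that $z_*$ is the only solution whose eccentricity stays below some $e_0<1$ as $p\to\infty$. The construction above thus gives the same $z_*$ for every $m$, and Eq.~\eqref{series} is its asymptotic expansion to all orders.

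\head{Properties of the Growth.}Define $p_1$ and $p_2$ as the values of $p$ at which $\Lambda_\ini(p/p_\ini)^{19/12}$ equals $Q$ and $\frac52Q^2$, respectively:
\be\label{p12}
\frac{p_1}{M}=\left(\frac{64\,\eta}{5\Lambda_\ini}\right)^{12/49}\left(\frac{p_\ini}{M}\right)^{19/49},\qquad
\frac{p_2}{M}=\left(\frac{2048\,\eta^2}{5\Lambda_\ini}\right)^{12/79}\left(\frac{p_\ini}{M}\right)^{19/79}.
\ee
Let $Q_j$ and $\epsilon_j$ denote values at $p_j$. We assume that the threshold under discussion has $p_j\le p_\ini/3$ and $\epsilon_j$ sufficiently small compared with $\epsilon_0$. Once $p\le2p_j$, Eq.~\eqref{law} gives $|\delta|=\cO(Q)$. Then $g>0$, so $p$ decreases monotonically, and $\Lambda(|\delta|)=|\delta|[1+\cO(Q^2)]$. By Eq.~\eqref{delta}, the angle $\chi=\arg\delta$ advances at the rate $\chi'=1+\cO(Q)$.

Equation~\eqref{sys} gives $ee'=Q\,{\rm Re}[\bar zF(z)]$ exactly. On the circular inspiral this equals $\frac52Q^3[1+\cO(\epsilon)]$, by Eq.~\eqref{star}. In general we split
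\[
\bar zF(z)=\bar z_*F(z_*)+\bar\delta F(z)+\bar z_*[F(z)-F(z_*)]
\]
and obtain
\be\label{eprime}
ee'=\tfrac52Q^3[1+\cO(\epsilon)]-Q|\delta|\left[\cos\chi+\cO(\epsilon+|\delta|)\right].
\ee
Inserting Eq.~\eqref{law} here and in $w={\rm Im}(z_*+\delta)$ yields
\begin{align*}
w&=-Q\left[1-(p/p_1)^{49/12}\sin\chi+\cO(\epsilon)\right]&&(p\le2p_1),\\
ee'&=\tfrac52Q^3\left[1-(p/p_2)^{79/12}\cos\chi+\cO(\epsilon)\right]&&(p\le2p_2).
\end{align*}

For a large enough constant $C$, each bracket is positive whenever $p<p_j(1-C\epsilon_j)$. Indeed, $\epsilon=\cO(\epsilon_j)$ for $p\ge p_j/2$, and the oscillating term is smaller than $1/2$ for $p<p_j/2$. Just above $p_j(1+C\epsilon_j)$, on the other hand, $\chi$ completes a turn while $\ln p$ changes by $\cO(Q)$, and the bracket becomes negative during that turn. Hence \emph{the last radial turning point occurs at $p=p_1[1+\cO(\epsilon_1)]$, while the last instant with $\dot e\le0$ occurs at $p=p_2[1+\cO(\epsilon_2)]$}.

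The two thresholds are parametrically distinct, since $p_2=p_1(5Q_1/2)^{12/79}$. By Eq.~\eqref{eprime}, $e$ decreases during part of each orbit between them. For $\eta=1/4$, $p_\ini=20M$ and $\Lambda_\ini=0.01$, Eq.~\eqref{p12} gives $p_1\approx13.1M$ and $p_2\approx6.8M$.

We next find how small $e$ becomes. For $p_1/2\le p\le2p_1$, write $-\delta/z_*=\rho\exp(i\theta)$, so that $e=e_*|1-\rho\exp(i\theta)|$. Equations~\eqref{lin}, \eqref{star} and \eqref{delta} give
\[
\theta'=1+\cO(Q),\qquad (\ln\rho)'=-Q\left[\tfrac{49}{12}+\tfrac\kappa2\cos2\chi+\cO(\epsilon)\right].
\]
Between successive passages of $\theta$ through $2\pi\mathbb Z$, the gauge-dependent term integrates to $\cO(Q^2)$. Thus $\ln\rho$ drops by $\frac{49\pi}{6}Q[1+\cO(\epsilon)]$ from one passage to the next. It changes sign at $p=p_1[1+\cO(\epsilon_1)]$, so at one passage $|\ln\rho|$ is at most half of this step. Since $e=e_*|1-\rho|$ there, \emph{every such binary attains}
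\be\label{dip}
e_{\min}\le\frac{49\pi}{12}\,Q_1^2\,[1+\cO(\epsilon_1)].
\ee

The constant is optimal. Choose $0\le\mu\le49\pi/12$, impose $\theta=0$ and $\ln\rho=\mu Q$ at a large value of $p$, and evolve in both directions. Outside the window $p_1/2\le p\le 2p_1$, Eq.~\eqref{law} keeps $e\ge\big||\delta|-e_*\big|$ above a fixed multiple of $Q_1$. Inside it, $e=\cO(Q_1^2)$ requires $\theta$ to be within $\cO(Q_1)$ of a passage, and there $\ln\rho$ is within $\cO(Q_1^2)$ of its value at that passage. Hence $e_{\min}=[\mu+\cO(\epsilon_1)]Q_1^2$. The minimum is a full power of $\eta v^5$ below the value $Q_1$ at which the two contributions to $z$ balance.

\head{Growth Down to the Last Stable Orbit.}So far $\epsilon_0$ has been unspecified. We now obtain explicit constants in harmonic gauge for all $p\ge6M$ and $\eta\le1/4$, where $Q<1/27$. In this gauge $\kappa=10/3$ and
\[
g=1+\tfrac94x+\tfrac32x^2+\tfrac14x^3+\tfrac14uw^2,\qquad
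k=\tfrac1{12}+\tfrac7{24}x+\tfrac13x^2+\tfrac18x^3+\tfrac18uw^2,
\]
\[
z_a=-\tfrac{29}{12}Q^2-iQ\left(1-\tfrac{315}{16}Q^2\right),\qquad
\Phi=-ug+\tfrac{145}{12}Q^2g+i\left[wk+\tfrac52Q\left(1-\tfrac{945}{16}Q^2\right)g\right].
\]
Suppose that $|d|\le1/40$. Between $z_a$ and $z$ we have $|x|\le|d|+0.09Q\le0.0284$ and $|w|\le|d|+Q\le0.063$. It follows that
\[
|g-1|\le2.31|d|+0.23Q<\tfrac1{15},\qquad k>0,\qquad 0<\partial_xg\le2.34,\qquad 0<\partial_xk\le0.32 .
\]
The Jacobian of $\Phi$ minus $L$ is
\[
\begin{pmatrix}
-\frac{15}{2}x-\frac{21}{4}x^2-x^3-\frac12uw^2+\frac{145}{12}Q^2\partial_xg&\quad-\frac12uw\left(u-\frac{145}{12}Q^2\right)\\[4pt]
w\,\partial_xk+\frac52Q\left(1-\frac{945}{16}Q^2\right)\partial_xg&\quad k-\frac1{12}+\frac14uw^2+\frac54Q\left(1-\frac{945}{16}Q^2\right)uw
\end{pmatrix}.
\]
Its entries are bounded in modulus by those of
\[
|d|\begin{pmatrix}7.7&0.6\\0.4&0.4\end{pmatrix}+Q\begin{pmatrix}1.8&0.6\\6.2&0.1\end{pmatrix},
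\]
so $\|\Delta\|\le7.8|d|+6.5Q$.

At $z_a$ itself, $g=1-\gamma_1Q^2$ and $k=\frac1{12}-\gamma_2Q^2$, with $0\le\gamma_1-\frac{83}{16}\le2Q^2$ and $0.57\le\gamma_2\le0.59$. The residual is
\begin{align*}
{\rm Re}\,R&=\left(\gamma_1-\tfrac{83}{16}\right)Q^3-\tfrac{29}{2}\gamma_1Q^5,\\
{\rm Im}\,R&=\left[\tfrac{105}{64}+\gamma_2-\tfrac52\left(\gamma_1+\tfrac{945}{16}\right)\right]Q^4+\left(\tfrac{4725}{32}\gamma_1-\tfrac{315}{16}\gamma_2\right)Q^6,
\end{align*}
and therefore $|R|\le160Q^4$.

The norms satisfy $N\le1.031|d|$ and $|d|\le1.033N$. Using $-1/g\le-1+|g-1|$ in the first term of Eq.~\eqref{Nexact}, we obtain Eq.~\eqref{Nineq} in the form
\be\label{Nnum}
\frac{dN}{d\tau}\le\left(-\tfrac{19}{12}+13N+10.1Q\right)N+177Q^3 .
\ee
Let $|d_\ini|\le1/50$. While $N\le0.024$, we have $|d|<1/40$ and the bracket is below $-0.89$. Since $Q^3\propto\exp(15\tau/2)$,
\[
N\le N_\ini(p/p_\ini)^{0.89}+21.1Q^3<0.022 .
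\]
The condition $N\le0.024$ therefore never fails. This bound also gives $\int(13N+10.1Q)\,d\tau\le0.46$. We integrate Eq.~\eqref{Nnum} again, using this integral for the homogeneous term and the rate $0.89$ for the source. The result is that \emph{for every mass ratio, if $|z_\ini-z_a(p_\ini)|\le1/50$, then}
\be\label{explicit}
|z-z_a|\le1.7\,|d_\ini|\left(\frac{p}{p_\ini}\right)^{19/12}+22\,Q^3\qquad(6M\le p\le p_\ini).
\ee

Now $ee'=Q(-xug+w^2k)$ is positive whenever $x<0$. This holds if $|d|<\frac{29}{12}Q^2$, and we have $22Q^3<0.82Q^2$. Thus \emph{$e$ is strictly increasing from the moment that}
\be\label{mono}
|d_\ini|\,(p/p_\ini)^{19/12}\le0.9\,Q^2
\ee
\emph{until $p=6M$}. In particular, the circular inspiral extends to $p=6M$ with strictly increasing eccentricity throughout.

The equal-mass example of Ref.~\cite{L1} has $p_\ini=20M$ and $z_\ini=-0.01$, so $|d_\ini|<0.0102$. Equation~\eqref{explicit} proves that $0.031<e<0.040$ at $p=6M$, more than three times the initial value.

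\head{Post-Newtonian Corrections.}Equations~\eqref{star}--\eqref{dip} are not tied to Newtonian conservative dynamics. Take a nonspinning, local PN Hamiltonian truncated at any finite order in powers of $1/c^2$. Add to the momentum equations a planar, rotation-invariant radiation-reaction force, also a finite expansion in $1/c^2$, whose leading term is that of Eq.~\eqref{eom}. Let $h$ be the canonical angular momentum per reduced mass, $p=h^2/M$ and $\epsilon=M/p$.

Let $e$ now be a quasi-Keplerian eccentricity~\cite{DD}. By this we mean that $e^2$ is a smooth function of the conservative energy and of $h$, has the Newtonian limit, and vanishes exactly on circular orbits. An example is $e=(r_{\max}-r_{\min})/(r_{\max}+r_{\min})$ for the tangent conservative orbit.

At fixed $p$ we have $e^2=x^2+w^2+\cO(\epsilon)$, with a critical point of value zero at the circular orbit. If $\vec y$ is the displacement from that point in the $(x,w)$ plane, Taylor's formula gives $e^2=\vec y\cdot K\vec y$, with a smooth symmetric matrix $K=1+\cO(\epsilon)$. Define $z$ as the complex number with components $K^{1/2}\vec y$, so that $|z|=e$ and $w={\rm Im}\,z+\cO(\epsilon|z|)$. The conservative flow preserves $p$ and $|z|$, so it reads $\dot z=i\nu z$ with a smooth $\nu=\dot\phi\,[1+\cO(\epsilon)]$.

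With $\int\nu\,dt$ as independent variable, the full equations again have the form~\eqref{sys}. The functions $F$ and $g$ are now smooth in $z$ and $\epsilon$, and they differ from the polynomials above by $\cO(\epsilon)$, as do their $z$ derivatives. The coefficients $z_n$ become smooth functions of $\epsilon$, fixed by the same recursion. The changes in $F$ and $g$ are absorbed by $\Delta$ in Eq.~\eqref{Nexact} and by the remainders in Eq.~\eqref{delta} and in the equation for $q$. Otherwise the proofs used only $Q=\cO(\epsilon)$ and the scaling of $\epsilon$ as a positive power of $Q$, both of which still hold. Therefore \emph{the decay law, both thresholds and the sharp bound on $e_{\min}$ hold with the same coefficients at every such PN order, with relative errors $\cO(M/p)$}.

\head{Divergence of the Post-Adiabatic Series.}We return to Eq.~\eqref{eom} and ask whether Eq.~\eqref{series} converges. It is convenient to expand at fixed $r$. On the circular inspiral, define
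\[
\sigma=-\left(\frac{8\eta}{5}\right)^2\left(\frac Mr\right)^5,\qquad
\dot r=-\frac{8\eta}{5}\left(\frac Mr\right)^3Y,\qquad
S=\sigma Y^2,\qquad W=u-S=\frac{rv^2}{M},
\]
together with $b=rB/M$, $c=r(A-B)/M$ and $D=\sigma\,d/d\sigma$. The azimuthal and radial components of Eq.~\eqref{eom} become
\be\label{rec}
Y=2b+T,\qquad uT=5Y\,Du,\qquad W=1+\sigma Y\,(5DY+2Y-c),
\ee
where the first equation defines $T$, and
\begin{align*}
b&=(2+\alpha)W+(2-\alpha)+3(1+\alpha)S,\\
2Y-c&=2T+\left(\tfrac{28}{3}-2\alpha\right)+(7+5\alpha-3\beta)(W-1)+5(3+3\alpha-\beta)S .
\end{align*}
These equations determine power series in $\sigma$, whose coefficients we label by subscripts. They start with $Y_0=8$, $u_0=W_0=1$, $T_0=S_0=0$ and $c_0=\frac{20}{3}+2\alpha$. By uniqueness, they are Eq.~\eqref{series} rewritten in terms of $r$. We assume
\be\label{gauges}
-1\le\alpha\le\tfrac{14}{3},\qquad 3\beta\le\min(9+9\alpha,\;7+5\alpha),
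\ee
which includes the harmonic, Sch\"afer and Burke-Thorne gauges.

Suppose that the coefficients of $Y$, $T$, $W$ and $S$ are nonnegative through order $n$. By Eq.~\eqref{gauges}, so are those of $b$ and $2Y-c$, and in particular $T_j\le Y_j$. Then $W_{n+1}\ge40nY_n$ and $S_{n+1}\ge8Y_n$, while
\be\label{T}
T_{n+1}=\sum_{j=1}^{n+1}u_j\left(5jY_{n+1-j}-T_{n+1-j}\right)\ge40(n+1)\,u_{n+1}.
\ee
Since $b_{n+1}\ge0$, the induction closes, and
\be\label{lower}
Y_{n+1}\ge40(n+1)\,u_{n+1}\ge1600\,(n+1)\left(n+\tfrac15\right)Y_n .
\ee
\emph{The series therefore diverges at every finite separation and for every $\eta>0$.} So does Eq.~\eqref{series}, since its convergence would make $(-\sigma)^{1/2}=Qu^{5/2}/8$ an analytic change of variable.

We can also find the precise growth of the coefficients. Let $E_n=\sum_{j=1}^{n-1}Y_jY_{n-j}$. Equation~\eqref{lower} shows that $u_n$, $W_n$, $S_n$ and $c_n$ are $\cO(Y_n/n)$. Equations~\eqref{rec} and~\eqref{T} then give $S_{n+1}=16Y_n+E_n$ and
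\begin{align*}
u_{n+1}&=(40n+48-c_0)Y_n+\cO(Y_n/n+nE_n),\\
Y_{n+1}&=(40n+44+2\alpha)u_{n+1}+2(1+2\alpha)S_{n+1}+\cO(E_{n+1}).
\end{align*}
The gauge parameter cancels from the two leading orders of the combination:
\be\label{ratio}
Y_{n+1}=1600\,n\left(n+\tfrac{32}{15}\right)Y_n+\cO\left(Y_n+n^2E_n+E_{n+1}\right).
\ee

It remains to show that $E_n=\cO(Y_{n-1})$. Put $y_n=Y_n/n!^2$ and $\hat E_n=E_n/n!^2=\sum_{j=1}^{n-1}y_jy_{n-j}\binom nj^{-2}$, so that
\be\label{yn}
y_{n+1}\le[1600+\cO(1/n)]\,y_n+\cO(\hat E_n+\hat E_{n+1}).
\ee
We use the estimate
\[
s_n=\sum_{1\le j\le n/2}2^j\binom nj^{-2}=\cO(n^{-2}),
\]
which follows by applying $2^j\le\binom nj$ to the terms with $j\ge2$.

First, if $y_j\le a^j$ for $1\le j\le n$, then $\hat E_n\le a^n/n$ and $\hat E_{n+1}\le a^{n+1}/n$. For a large enough $a$, Eq.~\eqref{yn} propagates this bound to all $n$. Thus $a_0=\limsup y_n^{1/n}$ is finite.

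Second, suppose that $a_0>1600$, and choose $\max(1600,a_0/2)<a<a_0$. Let $m_n=\max_{1\le j\le n}y_j/a^j$. Since $y_j=\cO((2a)^j)$, we have $\hat E_n=\cO(m_{n-1}a^ns_n)$. Equation~\eqref{yn} gives $y_{n+1}/a^{n+1}\le[1600/a+o(1)]m_n$. Then $m_n$ is bounded, which contradicts $a<a_0$. Hence $y_j=\cO(2000^j)$.

Third, Eq.~\eqref{lower} gives $y_{j+1}\ge1000\,y_j$ for $j\ge2$. Thus $y_jy_{n-j}=\cO(2^jy_{n-1})$ for $j\le n/2$, and $\hat E_n=\cO(s_ny_{n-1})$. This proves $E_n=\cO(Y_{n-1})$.

By Eq.~\eqref{lower}, the whole remainder in Eq.~\eqref{ratio} is now $\cO(Y_n)$. Therefore
\[
Y_{n+1}/Y_n=400\left(2n+\tfrac{49}{30}\right)\left(2n+\tfrac{79}{30}\right)[1+\cO(n^{-2})].
\]
The correction factors are positive and their product converges, so
\be\label{large}
Y_n={\cal K}\;400^n\,\Gamma\!\left(2n+\tfrac{49}{30}\right)[1+\cO(1/n)],\qquad {\cal K}={\cal K}(\alpha,\beta)>0 .
\ee
The series for the eccentricity diverges in the same way. From $e_*^2=(u-1)^2-uS$ and the bounds above, its $\sigma^{n+1}$ coefficient is $-16Y_n[1+\cO(1/n)]$.

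The numbers in Eq.~\eqref{large} have a physical meaning. We have $400|\sigma|=\Psi^{-2}$, where $\Psi=(r/M)^{5/2}/(32\eta)$ is the leading-order orbital phase left before coalescence. The terms of the series thus stop decreasing near $2n=\Psi$. The offset $49/30=1+19/30$ contains the exponent of Peters' law, $|\delta|\propto Q^{-19/30}$.

\head{Comparison to Earlier Work.}For $Q_\ini\ll e_\ini\ll1$, the threshold $p_1$ reduces at leading order to the critical semi-latus rectum of Ref.~\cite{L1}. Equation~\eqref{p12} extends that result to large eccentricities and down to $e_\ini=0$, where $\Lambda_\ini\approx Q_\ini$. Its first eccentricity correction is $1-\frac{435}{7448}e_\ini^2$, whereas Ref.~\cite{L1} has $1-\frac{435}{2888}e_\ini^2$. The coefficients differ by the factor $19/49$ that arises in solving for $p$. Reference~\cite{L1} also associated monotonic growth with $e\sim v^5$. We have shown that it begins only when the free eccentricity falls to $\frac52Q^2$.

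The split of the Runge-Lenz vector into a decaying and a corotating part was obtained perturbatively by Will~\cite{Will}. He also located the last turning point and noticed that the vector passes close to zero. Chandramouli \textit{et al.}~\cite{Chandra} traced the growth to a fixed point of the true anomaly. The curve $z_*$ and Eq.~\eqref{law} are exact counterparts of these pictures, with controlled errors. To our knowledge, the threshold $p_2$, the sharp bound~\eqref{dip}, the explicit bounds~\eqref{explicit} and~\eqref{mono}, and the divergence~\eqref{large} have not appeared before. The quasi-Keplerian growth, seen numerically at 1PN order in Ref.~\cite{L1}, is proved here at any finite local order. It differs from the $\cO(M/p)$ offset that conservative terms give to the Newtonian Runge-Lenz vector~\cite{LW}.

Several of our tools have precedents. Post-adiabatic expansions of circular inspirals are standard in effective-one-body theory~\cite{BD,NR}, and the distant past of radiating orbits was studied by Walker and Will~\cite{WW}. Kristiansen and Ortega~\cite{Kri,KO} used similar scaled variables, invariant manifolds and normal forms to treat the Kepler problem with drag forces. The link between large-order coefficients and linearized oscillations is familiar from the theory of Borel summation~\cite{Costin}. The point specific to this problem is that ${\cal K}$ does not vanish, which we obtained from the positivity of Eq.~\eqref{rec}.

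\head{Discussion.}An inspiral consists of a unique circular solution, whose osculating eccentricity grows, and a free oscillation that decays by Peters' law. The two nearly cancel at $p_1$, and the oscillation continues to reverse the sign of $\dot e$ until $p_2$.

This also answers, for Eq.~\eqref{eom}, the question of whether the growth adds harmonics to the signal~\cite{L1,L2,Will}. By Eq.~\eqref{sys}, the quadrupole mode is
\[
h_{22}\propto\frac{d^2}{dt^2}\left[r^2\exp(-2i\phi)\right]=\frac Mp\exp(-2i\phi)\,{\cal H}(z,Q),
\]
with ${\cal H}$ smooth near the origin. On the circular inspiral, ${\cal H}$ has an asymptotic series in $Q$ with constant coefficients, so it has no sidebands at any order. On any other solution it differs from this by $\cO(|\delta|)$, which decays while $e$ grows. Will's expectation of an unaffected waveform therefore holds to all post-adiabatic orders.

These results concern the stated equations of motion, and they do not cover spins or hereditary tail terms. The explicit bounds and the divergence were proved for Eq.~\eqref{eom}, while the PN extension holds for sufficiently small $M/p$. Whether the effective-one-body post-adiabatic series diverges in the same way remains open.

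\end{document}
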